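\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tu}{\widetilde u}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Degenerate drift-diffusion systems]{Existence and uniqueness of bounded weak solutions to degenerate drift-diffusion systems with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Drift-diffusion equations with porous-medium diffusion for any number of charged species, coupled to the Poisson equation, are studied under mixed Dirichlet-Neumann boundary conditions. They include the high-density models for semiconductors and memristors. For piecewise smooth devices and diffusion exponents in $[1,3)$, bounded weak solutions are shown to be unique and to depend H\"older continuously on their initial values. Vacuum, abrupt junctions, and unbounded electric fields are allowed, and no further regularity of either solution is assumed. The proof uses a weighted $L^1$ distance whose weight is built from the local entropy of one solution. Furthermore, global bounded weak solutions are constructed in three space dimensions for all exponents in $(6/5,3)$, without a $W^{1,3}$ hypothesis on the Poisson equation.
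\end{abstract}

\maketitle

\section{Introduction}

Charge transport in semiconductors and memristors is commonly described by drift-diffusion equations for the carrier densities and the Poisson equation for the electric potential. At high densities, Fermi-Dirac statistics leads to porous-medium diffusion with exponent $5/3$, and the equations degenerate at vacuum. Moreover, the electric field is in general unbounded at the rim of a contact and at re-entrant edges. The combination of these two features has left the uniqueness of solutions open. The aim of this paper is to prove uniqueness for piecewise smooth devices and to construct global solutions in the uniqueness class.

The densities $u=(u_1,\ldots,u_N)$ and the potential $V$ solve
\begin{align}
  \pa_t u_i-\diver J_i &= R_i(x,u), \qquad J_i=\na\varphi_i(u_i)+z_iu_i\na V, \label{1.u}\\
  -\Delta V+\gamma V &= \rho:=A(x)+\sum_{i=1}^N q_iu_i \quad\mbox{in }\Omega,\ t>0. \label{1.V}
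\end{align}
Here, $\Omega\subset\R^d$ ($d\ge2$) is a bounded domain, $\varphi_i$ is the pressure of the $i$th species, $R_i$ a reaction rate, and $A$ the doping profile. The numbers $z_i,q_i\in\R$ and $\gamma\ge0$ are constant. We split $\pa\Omega$ into a closed set $\Gamma_D$ and its complement $\Gamma_N$, fix measurable sets $\Gamma_i\subset\pa\Omega$, which may be empty, and impose
\begin{equation}\label{1.bc}
\begin{aligned}
  & u_i=\bar u_i\ \mbox{ on }\Gamma_i, && J_i\cdot\nu=0\ \mbox{ on }\pa\Omega\setminus\Gamma_i, && u_i(0)=u_i^0\ \mbox{ in }\Omega,\\
  & V=V_D\ \mbox{ on }\Gamma_D, && \na V\cdot\nu=0\ \mbox{ on }\Gamma_N,
\end{aligned}
\end{equation}
with the outer normal $\nu$. The bipolar semiconductor model has $N=2$, $\gamma=0$, and $\Gamma_1=\Gamma_2=\Gamma_D$. The memristor model adds oxygen vacancies, which cannot leave the device, so that $\Gamma_3=\emptyset$. For $N=1$, $z_1q_1<0$, $\gamma>0$, and $\Gamma_1=\Gamma_D=\emptyset$, we obtain the degenerate Keller-Segel system.

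Let us recall what is known. For nondegenerate diffusion, uniqueness was proved by Gajewski and Gr\"oger if $\na V\in L^r(\Omega)$ for some $r>d$ \cite{Gaj94,GaGr96}. For degenerate diffusion, the $H^{-1}$ method \cite{BRB11} and the Wasserstein method \cite{CLM14} rely on a drift that is almost Lipschitz continuous. This is far from true for mixed boundary conditions, where even $\na V\in L^4(\Omega)$ can fail in smooth domains \cite{Sha68}. The degenerate bipolar model was analyzed in \cite{Jue94,Jue95}, and D\'{\i}az, Galiano, and J\"ungel \cite{DGJ01} proved uniqueness under additional conditions on the solutions.

The memristor model was studied in \cite{JJZ23} for linear diffusion. The work closest to ours is that of J\"ungel and Vetter \cite{JuVe23}, who consider $\varphi_i(s)=s^{\alpha_i}$ and $d=3$. They obtain weak solutions for $6/5<\alpha_i\le2$, assuming $W^{1,3}$ regularity for the Poisson equation. These solutions are bounded if $\alpha_i>(11+\sqrt{37})/14$ and $W^{1,r}$ regularity holds for some $r>3$. They also prove weak-strong uniqueness, where the strong solution is strictly positive and has quasi-Fermi potentials in $W^{2,\infty}(\Omega)$. The review \cite{Jue26} points out that such regularity is incompatible with the boundary conditions. It lists as an open problem, already for two species, whether $\na V\in L^r(\Omega)$ with $r>3$ suffices. We show that in piecewise smooth geometries, neither a strong solution nor any condition on $\na V$ is needed.

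To explain the method, let $w=u-\tu$ and $W=V-\widetilde V$ be the differences of two solutions. Formally,
$$
  \frac{d}{dt}\int_\Omega|w|dx\le C\int_\Omega|w|dx+C\int_\Omega|\na\tu|\,|\na W|dx.
$$
This estimate does not close, since $\na\tu$ is only square integrable and $\|w\|_{L^1}$ does not control $\|\na W\|_{L^2}$. Up to a logarithmic loss, however, the last integral is bounded for $d\ge3$ by a small multiple of
$$
  \int_\Omega\int_\Omega\frac{|\na\tu(x)|^2\,|w(x')|}{|x-x'|^{d-2}}\,dxdx'.
$$
As $|\na\tu|^2$ is dissipated by an entropy $h(\tu)$, we can absorb this term by adding to the $L^1$ distance an interaction between $h(\tu)$ and $|w|$. This is reminiscent of the weighted $L^1$ functionals for conservation laws \cite{BLY99}. We assemble the interaction from cutoff functions $\chi$ whose gradients are tangent to all faces, edges, and contact rims. Then $\na V\cdot\na\chi$ is bounded although $\na V$ is not. Each dyadic length scale contributes a bounded growth rate, and we conclude in the manner of Yudovich \cite{Yud63}.

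We assume throughout that $\pa\Omega\in C^{0,1}$, that $\gamma>0$ if $\Gamma_D=\emptyset$, and that $\Omega\cup\Gamma_N$ is regular in the sense of Gr\"oger \cite{Gro89}. The last condition means that, in local bi-Lipschitz coordinates, $\Omega$ is a half ball and $\Gamma_D$ is none, one half, or all of its flat side. We suppose that $\varphi_i\in C^1([0,\infty))\cap C^2((0,\infty))$ and that there are exponents $1\le\alpha_i<3$ such that for every $M>0$,
\begin{equation}\label{1.phi}
  C_M^{-1}s^{\alpha_i-1}\le\varphi_i'(s)\le C_Ms^{\alpha_i-1},\quad |\varphi_i''(s)|\le C_Ms^{\alpha_i-2}\quad\mbox{for }0<s\le M.
\end{equation}
The rates $R_i$ are measurable in $x$ and locally Lipschitz continuous in $u\in[0,\infty)^N$, uniformly in $x$. Furthermore,
\begin{equation}\label{1.data}
\begin{aligned}
  & A,\ R_i(\cdot,0),\ u_i^0\in L^\infty(\Omega),\quad u_i^0\ge0,\quad R_i(x,u)\ge0\ \mbox{ if }u_i=0,\\
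  & V_D\in L^\infty(0,T;W^{2,\infty}(\Omega)),\quad \bar u_i\in W^{1,\infty}(\Omega),\quad \inf_\Omega\bar u_i>0.
\end{aligned}
\end{equation}
If $\Gamma_i=\emptyset$, we take $\bar u_i=1$.

Let $X$ and $X_i$ be the spaces of functions in $H^1(\Omega)$ whose traces vanish on $\Gamma_D$ and $\Gamma_i$, respectively, and set $a(v,\psi)=\int_\Omega(\na v\cdot\na\psi+\gamma v\psi)dx$. A {\em bounded weak solution} is a pair $(u,V)$ with $0\le u_i\in L^\infty(\Omega\times(0,T))$,
$$
  \varphi_i(u_i)-\varphi_i(\bar u_i)\in L^2(0,T;X_i),\quad \pa_tu_i\in L^2(0,T;X_i'),\quad V-V_D\in L^2(0,T;X),
$$
and $u_i(0)=u_i^0$ in $X_i'$, such that for a.e.\ $t$ and all $\psi_i\in X_i$, $\psi\in X$,
$$
  \langle\pa_tu_i,\psi_i\rangle+\int_\Omega J_i\cdot\na\psi_i\,dx=\int_\Omega R_i\psi_i\,dx,\qquad a(V,\psi)=\int_\Omega\rho\psi\,dx.
$$

\begin{theorem}[Existence of bounded solutions]\label{thm.ex}
In addition to the above assumptions, let $R_i=0$, $z_iq_i>0$, $\Gamma_i\subset\Gamma_D$, $\pa_tV_D\in L^2(0,T;H^1(\Omega))$, and
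$$
  \varphi_i(s)=D_is^{\alpha_i},\quad D_i>0,\quad \frac{2d}{d+2}<\alpha_i<3.
$$
Then \eqref{1.u}-\eqref{1.bc} has a bounded weak solution on the whole interval $(0,T)$.
\end{theorem}

For the uniqueness, we need a geometric condition. Given finitely many nonzero linear forms on $\R^d$, a {\em cell} is a set on which each form has a prescribed sign $+$, $-$, or $0$. We call $(\Omega,\Gamma_D)$ {\em piecewise smooth} if every point of $\overline\Omega$ has a neighborhood $O$ and a $C^3$ diffeomorphism $\Theta:O\to B_1(0)$, sending that point to the origin, such that $\Theta(\Omega\cap O)$ and $\Theta(\Gamma_D\cap O)$ are unions of cells, intersected with $B_1(0)$. Examples are smooth domains with smoothly bounded contacts, polyhedra with polygonal contacts, and their curved images. There is no restriction on the angles. Our main result is as follows.

\begin{theorem}[Uniqueness and stability]\label{thm.unique}
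Let $(\Omega,\Gamma_D)$ be piecewise smooth and let \eqref{1.phi} and \eqref{1.data} hold. Then \eqref{1.u}-\eqref{1.bc} has at most one bounded weak solution. Moreover, for every $M>0$ there exist $C,\vartheta>0$ such that any two weak solutions with $0\le u_i,\tu_i\le M$ and initial values $u^0$, $\tu^0$ satisfy
$$
  \sup_{0\le t\le T}\|u(t)-\tu(t)\|_{L^1(\Omega)}\le C\|u^0-\tu^0\|_{L^1(\Omega)}^{\vartheta}.
$$
\end{theorem}

Thus, for piecewise smooth devices, the three-dimensional memristor model is globally well posed if $6/5<\alpha_i<3$. This includes the physical exponent $5/3$ and all exponents treated in \cite{JuVe23}.

Some restrictions remain. Our boundary data are more restrictive than in \cite{JuVe23}, where $V_D\in W^{1,\infty}(\Omega)$ and $\bar u_i\ge0$. We do not prove uniqueness for $\alpha_i\ge3$ or for Lipschitz geometries that are not piecewise smooth. Linear diffusion is covered by Theorem \ref{thm.unique} but not by Theorem \ref{thm.ex}.

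Section \ref{sec.aux} contains the estimates for the potential, the construction of the cutoff functions, and a local entropy inequality. Theorems \ref{thm.ex} and \ref{thm.unique} are proved in Sections \ref{sec.ex} and \ref{sec.unique}, which are independent of each other.

\section{Estimates for the potential and the densities}\label{sec.aux}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Integrals without a domain are taken over $\Omega$, and inequalities for time derivatives hold in the sense of distributions. In this section and in Section \ref{sec.unique}, the constants $c,C>0$ may depend on the data, on $T$, and on an upper bound $M\ge1$ for the densities and for $\bar u_i$.

We use two known results. First, by \cite{GrRe01,Gri02}, there exists $\omega\in(d-2,d)$ such that the solution $v\in X$ to $a(v,\psi)=\int(F\cdot\na\psi+f\psi)dx$, $\psi\in X$, satisfies
\begin{equation}\label{2.morrey}
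  \|v\|_\infty+[\na v]_\omega\le C\big([F]_\omega+\|f\|_\infty\big),\quad\mbox{where }
  [F]_\omega^2=\sup_{x,\,r>0}r^{-\omega}\int_{\Omega\cap B_r(x)}|F|^2dx'.
\end{equation}
Second, the heat kernel of the form $a$ on $X$ is nonnegative and has a Gaussian upper bound for $t\le1$ \cite[Chapter 6]{Ouh05}. By coercivity, it decays exponentially for $t\ge1$. Integration in time shows that the Green function satisfies
\begin{equation}\label{2.green}
  0\le G(x,x')\le C\begin{cases}|x-x'|^{2-d} & \mbox{if }d\ge3,\\ 1+|\log|x-x'|| & \mbox{if }d=2.\end{cases}
\end{equation}
The function $U=V-V_D\in X$ solves
\begin{equation}\label{2.U}
  a(U,\psi)=\int\big((\rho-\gamma V_D)\psi-\na V_D\cdot\na\psi\big)dx\quad\mbox{for }\psi\in X,
\end{equation}
so that $\|V\|_\infty+[\na V]_\omega\le C(1+\|\rho\|_\infty)$.

The first lemma allows us to test the Poisson equation with functions that do not vanish on $\Gamma_D$. It expresses the familiar fact that the normal derivative is a finite measure; compare \cite{BrPo08}.

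\begin{lemma}\label{lem.flux}
Let $0\le f\in L^\infty(\Omega)$, $0\le k\in L^\infty(\pa\Omega)$, and let $Z\in X$ solve
$$
  a(Z,\psi)=\lambda(\psi):=\int f\psi\,dx+\int_{\pa\Omega}k\psi\,ds\quad\mbox{for }\psi\in X.
$$
Then $0\le Z\le C(\|f\|_\infty+\|k\|_{L^\infty(\pa\Omega)})$, and for all $\psi,\zeta\in H^1(\Omega)\cap L^\infty(\Omega)$ with $|\psi|\le\zeta$,
\begin{equation}\label{2.flux}
  \Big|\int\na Z\cdot\na\psi\,dx\Big|\le\mu_Z(\zeta):=2\lambda(\zeta)-\int\na Z\cdot\na\zeta\,dx.
\end{equation}
In particular, $\mu_Z$ is a positive linear functional with $\mu_Z(1)=2\lambda(1)$.
\end{lemma}

\begin{proof}
The maximum principle gives $Z\ge0$. Since $\lambda$ is continuous on $W^{1,1}(\Omega)$, it has a representation as in \eqref{2.morrey} with bounded coefficients, which gives the upper bound. For $0\le\psi\in H^1(\Omega)\cap L^\infty(\Omega)$, the test function $\psi\min\{Z/\eps,1\}\in X$ yields
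$$
  \int\min\{Z/\eps,1\}\na Z\cdot\na\psi\,dx\le\lambda(\psi).
$$
We let $\eps\to0$ and use $\na Z=0$ a.e.\ on $\{Z=0\}$. This shows that $\ell(\psi)=\lambda(\psi)-\int\na Z\cdot\na\psi\,dx$ is a positive functional. Hence, $|\lambda(\psi)-\ell(\psi)|\le\lambda(\zeta)+\ell(\zeta)$ if $|\psi|\le\zeta$, which is \eqref{2.flux}.
\end{proof}

\begin{lemma}\label{lem.cut}
Let $(\Omega,\Gamma_D)$ be piecewise smooth. There exist $r_0\in(0,1]$ and $L>1$ such that for all $y\in\overline\Omega$ and $0<r\le r_0$, there is a function $\chi\in C^{1,1}(\R^d;[0,1])$ with
$$
  \chi=1\mbox{ on }B_r(y),\quad \supp\chi\subset B_{Lr}(y),\quad r|\na\chi|+r^2|\na^2\chi|\le C,\quad \na\chi\cdot\nu=0\mbox{ a.e.\ on }\pa\Omega,
$$
and such that the flow of $\na\chi$ maps $\Omega$ onto $\Omega$ and $\Gamma_D$ onto $\Gamma_D$.
\end{lemma}

\begin{proof}
By compactness, we may work with one of finitely many charts $\Theta$ and assume that $|\Theta(y)|<1/4$. Let $H_1,\ldots,H_m$ be the kernels of the corresponding linear forms. We repeatedly use the fact that the distance to an intersection of finitely many linear subspaces is bounded by a constant times the largest distance to one of them.

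Let $b>1$ be large. One of the intervals $(b^jr,b^{j+1}r]$, $0\le j\le m$, contains none of the numbers $\dist(\Theta(y),H_k)$. The hyperplanes at distance at most $b^jr$ from $\Theta(y)$ have a common point $\Theta(y')$ with $|y'-y|\le Cb^jr$. If there are none, we take $y'=y$. Thus, $B_r(y)\subset B_R(y')$ for $R=C_1b^jr$, where $C_1$ does not depend on $b$. We fix $b$ so large that the preimages of the other hyperplanes do not meet $B_{5R}(y')$, and we discard these hyperplanes. Then we add the $d$ coordinate hyperplanes through $\Theta(y')$.

Let $S_0=\{y'\},S_1,\ldots,S_n$ be the preimages under $\Theta$ of the resulting hyperplanes and of all their intersections, ordered by nondecreasing dimension. Up to translation, only finitely many families of hyperplanes occur, so all constants below are uniform if $r_0$ is small. We construct functions $\chi_k\in C^{1,1}(\R^d;[0,1])$ with $R|\na\chi_k|+R^2|\na^2\chi_k|\le C$ whose gradients are tangent to $S_0,\ldots,S_k$. Let $\chi_0$ be a standard cutoff function which equals one on $B_{2R}(y')$ and vanishes outside $B_{3R}(y')$.

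Given $\chi_{k-1}$, set $\Sigma=S_k\cap(S_0\cup\cdots\cup S_{k-1})$ and $\delta=\dist(\cdot,\Sigma)$. The nearest-point projection $\pi$ onto $S_k$ is of class $C^2$ near $y'$. Each set $S_k\cap S_l$ with $l<k$ precedes $S_k$ in our list. Therefore, $\na\chi_{k-1}$ is tangent to $S_k$ at the points of $\Sigma$, and $\phi=\chi_{k-1}\circ\pi-\chi_{k-1}$ vanishes on $\Sigma$ together with its gradient. Consequently,
$$
  |\na^j\phi|\le CR^{-2}\delta^{2-j},\quad j=0,1,2.
$$
Fix a small $\eps>0$. Using a regularized distance \cite[Chapter VI]{Ste70}, we choose a function $0\le\theta\le1$, of class $C^2$ outside $\Sigma$ with $|\na^j\theta|\le C\delta^{-j}$, which equals one near $S_k\setminus\Sigma$ and vanishes where $\dist(\cdot,S_k)\ge\eps\delta$. Since $\dist(\cdot,S_k)\ge c\delta$ on $S_l$ for $l<k$, the function $\theta$ vanishes near $S_l\setminus\Sigma$ if $\eps<c$. We define
$$
  \chi_k=\chi_{k-1}+\theta\phi.
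$$
This function satisfies the required bounds. Its gradient equals $\na\chi_{k-1}$ on $S_0\cup\cdots\cup S_{k-1}$, and $\chi_k=\chi_{k-1}\circ\pi$ near $S_k\setminus\Sigma$. Hence, $\na\chi_k$ is tangent to $S_0,\ldots,S_k$.

The value $\chi_k(x)$ is a convex combination of values of $\chi_{k-1}$ at points within distance $\eps|x-y'|$ of $x$. For small $\eps$, the function $\chi=\chi_n$ therefore equals one on $B_R(y')$ and vanishes outside $B_{4R}(y')$. The Lipschitz field $\na\chi$ is tangent to every hypersurface $\Theta^{-1}(H_k)$. Thus, $\na\chi\cdot\nu=0$ a.e.\ on $\pa\Omega$, and the flow of $\na\chi$ preserves the preimage of every cell.
\end{proof}

\begin{lemma}\label{lem.tan}
Let $\xi\in W^{1,\infty}(\R^d;\R^d)$ have a flow $\Phi_s$ that maps $\Omega$ onto $\Omega$ and $\Gamma_D$ onto $\Gamma_D$. Then the potential of a bounded weak solution satisfies $\|\xi\cdot\na V(t)\|_\infty\le C\|\xi\|_{W^{1,\infty}}$ for a.e.\ $t$.
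\end{lemma}

\begin{proof}
We take difference quotients along the flow. Let $\|\xi\|_{W^{1,\infty}}=1$ and let $s>0$ be small. Then $\Phi_s$ is bi-Lipschitz, and $D\Phi_s=I+O(s)$ and $j_s:=\det D\Phi_s=1+O(s)$ a.e. For $\psi\in X$, the functions $U_s=U\circ\Phi_s$ and $\psi_s=\psi\circ\Phi_{-s}$ belong to $X$. With $B_s=j_sD\Phi_s^{-1}D\Phi_s^{-\top}$, a change of variables gives
$$
  a(U_s-U,\psi)=\int\big((I-B_s)\na U_s\cdot\na\psi+\gamma(1-j_s)U_s\psi\big)dx+a(U,\psi_s-\psi).
$$
We evaluate the last term by \eqref{2.U}. For $f=\rho-\gamma V_D$, we have
\begin{align*}
  \int f(\psi_s-\psi)dx &= -\int\Big(\int_0^sj_\sigma\,f\circ\Phi_\sigma\,d\sigma\Big)\xi\cdot\na\psi\,dx,\\
  \int\na V_D\cdot\na(\psi_s-\psi)dx &= \int\big(j_sD\Phi_s^{-1}(\na V_D\circ\Phi_s)-\na V_D\big)\cdot\na\psi\,dx.
\end{align*}
The functions $f$ and $U$ are bounded, and $\na V_D$ is Lipschitz continuous. Therefore,
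$$
  a(U_s-U,\psi)=\int(F_s\cdot\na\psi+f_s\psi)dx,\quad |F_s|\le Cs(1+|\na U_s|),\quad |f_s|\le Cs.
$$
Since $[\na U_s]_\omega\le C[\na U]_\omega\le C$, estimate \eqref{2.morrey} yields $\|U_s-U\|_\infty\le Cs$. It remains to observe that $(U_s-U)/s\to\xi\cdot\na U$ in $L^2(\Omega)$.
\end{proof}

By a {\em cutoff of size $r$} we mean either a function from Lemma \ref{lem.cut} or the constant $\chi=1$ with $r=1$. The latter is available without piecewise smoothness. Every cutoff satisfies
\begin{align}
  & |\na\chi|^2\le Cr^{-2}\chi,\qquad |\Delta\chi|+|\na V\cdot\na\chi|\le Cr^{-2}, \label{2.chi}\\
  & \Big|\int\na V\cdot\na\psi\,dx\Big|\le Cr^{d-2}\quad\mbox{for all }\psi\in H^1(\Omega)\mbox{ with }|\psi|\le\chi. \label{2.Vflux}
\end{align}
Indeed, the first inequality holds for any nonnegative function on $\R^d$ with $|\na^2\chi|\le Cr^{-2}$, and the second one follows from Lemma \ref{lem.tan}. For \eqref{2.Vflux}, we integrate by parts in the last term of \eqref{2.U} and split the volume and boundary data into positive and negative parts. This gives $V=V_D+Z_1-Z_2$ with $Z_1$, $Z_2$ as in Lemma \ref{lem.flux}. We integrate by parts once more in the term involving $V_D$, and use \eqref{2.flux} together with $-\int\na Z_l\cdot\na\chi\,dx=\int Z_l\Delta\chi\,dx$. The left-hand side of \eqref{2.Vflux} is then at most $C\int(\chi+|\Delta\chi|)dx+C\int_{\pa\Omega}\chi\,ds\le Cr^{d-2}$.

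Finally, we introduce the entropy. Let $\beta_i=\max\{1,\alpha_i-1\}$ and
$$
  g_i(s)=-\int_s^M\sigma^{-\beta_i}d\sigma,\qquad h_i(x,s)=\int_{\bar u_i(x)}^s\big(g_i(\sigma)-g_i(\bar u_i(x))\big)d\sigma.
$$
The condition $\alpha_i<3$ means that $\beta_i<2$. Hence, $g_i$ is integrable on $(0,M)$, $sg_i(s)$ is bounded, and $h_i$ is continuous with $0\le h_i\le C$ for $0\le s\le M$.

\begin{lemma}\label{lem.ent}
Every bounded weak solution satisfies $u_i-\bar u_i\in L^2(0,T;X_i)\cap C([0,T];L^2(\Omega))$ and
\begin{equation}\label{2.grad}
  \int_0^T\int_{\{u_i>0\}}(1+u_i^{\alpha_i-2})|\na u_i|^2dxdt\le C.
\end{equation}
Moreover, for every cutoff $\chi$ of size $r$,
\begin{equation}\label{2.ent}
  \frac{d}{dt}\int h_i(x,u_i)\chi\,dx+c\int|\na u_i|^2\chi\,dx\le Cr^{d-2}.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $i$. For $0<\eps<\inf\bar u$, the function $u_\eps=\max\{u,\eps\}$ is a Lipschitz function of $\varphi(u)$, so $\psi=(g(u_\eps)-g(\bar u))\chi\in L^2(0,T;X_i)$. Define $h_\eps$ like $h$, with $g_\eps(s)=g(\max\{s,\eps\})$ in place of $g$. As in \cite{AlLu83}, we use the convexity inequality
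$$
  \big(h_\eps(x,u(t))-h_\eps(x,u(t-\tau))\big)\chi\le\big(u(t)-u(t-\tau)\big)\psi(t).
$$
Dividing by $\tau$ and letting $\tau\to0$, we find that
\begin{equation}\label{2.chain}
  \frac{d}{dt}\int h_\eps(x,u)\chi\,dx\le\langle\pa_tu,\psi\rangle=I_1+I_2+I_3,
\end{equation}
where $I_1$, $I_2$, $I_3$ are the diffusion, drift, and reaction terms.

The functions $\Psi_\eps(s)=\int_0^sg_\eps\varphi'\,d\sigma$ and $P(s)=s^{2-\beta}/(2-\beta)$ are bounded on $[0,M]$, uniformly in $\eps$. Since $\na\chi\cdot\nu=0$,
\begin{align*}
  I_1 &= -\int\varphi'(u_\eps)u_\eps^{-\beta}|\na u_\eps|^2\chi\,dx+\int\Psi_\eps(u)\Delta\chi\,dx+\int\na\varphi(u)\cdot\na(g(\bar u)\chi)dx,\\
  I_2 &= -z\int\na V\cdot\na(P(u_\eps)\chi)dx+z\int\big(P(u_\eps)-ug(u_\eps)+ug(\bar u)\big)\na V\cdot\na\chi\,dx\\
  &\phantom{xx}{}+z\int u\chi\na V\cdot\na g(\bar u)dx.
\end{align*}
Each of the three terms of $I_2$ is bounded by $Cr^{d-2}$, by \eqref{2.Vflux}, \eqref{2.chi}, and $[\na V]_\omega\le C$, respectively. From $-Cu\le R\le C$ and $g\le0$ we obtain $I_3\le Cr^d$. Furthermore, $\varphi'(s)s^{-\beta}\ge c(1+s^{\alpha-2})$ on $(0,M]$. Altogether,
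$$
  \frac{d}{dt}\int h_\eps(x,u)\chi\,dx+c\int(1+u_\eps^{\alpha-2})|\na u_\eps|^2\chi\,dx\le Cr^{d-2}+Cr^{-1}\int|\na\varphi(u)|\sqrt\chi\,dx.
$$
Taking $\chi=1$ and letting $\eps\to0$ shows that $u-\bar u\in L^2(0,T;X_i)$, and the continuity in time follows. Now $|\na\varphi(u)|\le C|\na u|$. For any cutoff, we let $\eps\to0$ and absorb the last integral by Young's inequality. This proves \eqref{2.ent} and, with $\chi=1$, also \eqref{2.grad}.
\end{proof}

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

For $K\ge2$ and $0\le\delta\le1$, we set $s_K=\max\{0,\min\{s,K\}\}$ and consider the equations
\begin{equation}\label{3.trunc}
\begin{aligned}
  \pa_tu_i &= \diver\big((\varphi_i'((u_i)_K)+\delta)\na u_i+z_i(u_i)_K\na V\big),\\
  -\Delta V+\gamma V &= A+\sum_{i=1}^Nq_i(u_i)_K
\end{aligned}
\end{equation}
with the boundary conditions \eqref{1.bc} on an interval $I\subset(0,T)$. Let $\alpha=\min_i\alpha_i>1$. In this section, $c$ and $C$ do not depend on $K$, $\delta$, or $I$.

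{\em Step 1: Estimates on level sets.}
Let $(u,V)$ solve \eqref{3.trunc} with $u_i-\bar u_i\in L^2(I;X_i)\cap H^1(I;X_i')$, and suppose that $\bar u_i$ and the initial values do not exceed $K/2$. For fixed $i$ and $k\ge K/2$, we set
$$
  v_k=\max\{u_i-k,0\},\qquad Y(k)=\int_I\int_{\{u_i>k\}}|\na V|^2dxdt.
$$
The diffusion coefficient is at least $cK^{\alpha-1}$ on $\{u_i>k\}$. Hence, the test function $v_k$ gives
\begin{equation}\label{3.level}
  \sup_I\|v_k\|_2^2+K^{\alpha-1}\int_I\|\na v_k\|_2^2dt\le CK^{3-\alpha}Y(k).
\end{equation}
By \eqref{2.morrey}, $[\na V]_\omega\le CK$, and in particular $Y(k)\le CK^2|I|$. The trace inequality of Adams \cite{Ada73}, combined with an extension operator, states that $\int v^2|F|^2dx\le C[F]_\omega^2\|v\|_{W^{1,p}(\Omega)}^2$ for $p=2d/(\omega+2)\in(1,2)$. With $\sigma=2/p-1>0$, H\"older's inequality leads to
$$
  \int v^2|\na V|^2dx\le CK^2|\{v\neq0\}|^{\sigma}\|v\|_{H^1(\Omega)}^2.
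$$
Let $l>k$. We apply this estimate to $v=v_{(k+l)/2}$ and bound both $|\{v\ne0\}|$ and the norm of $v$ by \eqref{3.level}:
$$
  Y(l)\le CK^{4+2\sigma}(l-k)^{-2-2\sigma}Y(k)^{1+\sigma}.
$$
Stampacchia's iteration lemma \cite[Lemme 4.1]{Sta65} shows that $Y(k+s)=0$ whenever $s^{2+2\sigma}\ge CK^{4+2\sigma}Y(k)^\sigma$. In view of \eqref{3.level}, there exists $c_0>0$ such that
\begin{equation}\label{3.crit}
  Y(5K/8)\le c_0K^{-2/\sigma}\quad\mbox{implies}\quad u_i\le 3K/4\ \mbox{ in }\Omega\times I.
\end{equation}

{\em Step 2: Local existence.}
Let $\delta>0$ and let the data be as in Step 1, with nonnegative initial values. Given $v\in L^2(\Omega\times I)^N$, we replace $(u_i)_K$ by $(v_i)_K$ in \eqref{3.trunc} and solve the resulting linear problems. The functions $u_i-\bar u_i$ are bounded in $L^2(I;X_i)\cap H^1(I;X_i')$ independently of $v$, so the map $v\mapsto u$ has a relatively compact range in $L^2(\Omega\times I)^N$. It is continuous, because $L^2$ convergence of $v$ implies $L^2$ convergence of $\na V$ and bounded convergence in measure of the coefficients. Schauder's theorem provides a solution to \eqref{3.trunc}.

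The test function $\min\{u_i,0\}$ shows that $u_i\ge0$. By \eqref{3.crit}, we have $u_i\le K$ if $|I|\le\tau(K):=cK^{-2-2/\sigma}$. For such intervals, the truncation can be removed.

It remains to let $\delta\to0$ with $K$ fixed. The test function $\varphi_i(u_i)-\varphi_i(\bar u_i)+\delta(u_i-\bar u_i)$ yields bounds, uniform in $\delta$, for $\varphi_i(u_i)$ and $\delta u_i$ in $L^2(I;H^1(\Omega))$, and then for $\pa_tu_i$ in $L^2(I;X_i')$. Pairing $u_i(t+s)-u_i(t)$ with $\varphi_i(u_i(t+s))-\varphi_i(u_i(t))\in X_i$, we see that the latter difference is of order $\sqrt s$ in the space-time $L^2$ norm. Thus, along a subsequence, $\varphi_i(u_i)$ converges in $L^2(\Omega\times I)$ and $u_i$ converges a.e. The limit is a bounded weak solution on $I$.

{\em Step 3: Energy estimate.}
From now on, let $(u,V)$ be any bounded weak solution to \eqref{1.u}-\eqref{1.bc} on $I=(0,T')$, where $T'\le T$. Set $e_i(s)=D_is^{\alpha_i}/(\alpha_i-1)$. By Lemma \ref{lem.ent}, the free energy
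$$
  \mathcal E=\sum_{i=1}^N\frac{q_i}{z_i}\int\big(e_i(u_i)-e_i(\bar u_i)-e_i'(\bar u_i)(u_i-\bar u_i)\big)dx+\frac12a(U,U)
$$
is continuous on $[0,T']$. Since $X\subset X_i$, the Poisson equation gives
$$
  \frac12\frac{d}{dt}a(U,U)=\sum_{i=1}^Nq_i\langle\pa_tu_i,U\rangle-a(\pa_tV_D,U).
$$
We use $\psi_i=e_i'(\max\{u_i,\eps\})-e_i'(\bar u_i)+z_iU$ as a test function in \eqref{1.u} and treat the time derivative as in \eqref{2.chain}. The function $\phi_i=e_i'(\bar u_i)+z_iV_D$ has a bounded gradient. On $\{u_i>\eps\}$,
$$
  -J_i\cdot\na\psi_i=-\frac{|J_i|^2}{u_i}+J_i\cdot\na\phi_i\le Cu_i.
$$
The space-time integral of $J_i\cdot\na\psi_i=J_i\cdot(z_i\na V-\na\phi_i)$ over $\{u_i\le\eps\}$ tends to zero with $\eps$, because $J_i$ is square integrable and vanishes a.e.\ on $\{u_i=0\}$. It follows that $d\mathcal E/dt\le C(1+\mathcal E+\|\pa_tV_D\|_{H^1(\Omega)}^2)$, and by Gronwall's lemma,
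\begin{equation}\label{3.energy}
  \sup_I\|u_i\|_\alpha\le C.
\end{equation}

{\em Step 4: Global $L^\infty$ bound.}
Let $K=\max_i\|u_i\|_{L^\infty(\Omega\times I)}$ and suppose that $K$ is large. Then Step 1 applies with $\delta=0$. Since $\alpha>2d/(d+2)$, we can fix $\theta$ such that
$$
  \max\{0,1-2\alpha/d\}<\theta<\min\{1,\alpha-1\}.
$$
The exponent $\alpha/(1-\theta)$ exceeds $d/2$. By \eqref{2.morrey}, \eqref{2.green}, and \eqref{3.energy},
$$
  \|U\|_\infty\le C\big(1+\|\rho\|_{\alpha/(1-\theta)}\big)\le CK^\theta.
$$
We now employ the test function $Uv_k^2\in X$ in the Poisson equation \eqref{2.U}. Young's inequality yields
$$
  \int v_k^2|\na V|^2dx\le CK^{2\theta}\|\na v_k\|_2^2+CK^{1+\theta}\|v_k\|_2^2.
$$
By \eqref{3.energy}, $|\{v_k>0\}|\le CK^{-\alpha}\le|\Omega|/2$, so the Sobolev-Poincar\'e inequality gives $\|v_k\|_2^2\le CK^{-2\alpha/d}\|\na v_k\|_2^2$. As $1-2\alpha/d<\theta$, the second term on the right-hand side is bounded by a multiple of the first one. Together with \eqref{3.level}, this shows that
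$$
  Y(l)\le CK^{-2\kappa}\frac{K^2}{(l-k)^2}Y(k)\quad\mbox{for }l>k\ge K/2,\quad\mbox{where }\kappa=\alpha-1-\theta>0.
$$
Passing from $K/2$ to $5K/8$ in $n$ equal steps, we obtain $Y(5K/8)\le(Cn^2K^{-2\kappa})^nCK^2$. We fix $n$ with $2\kappa n>2+2/\sigma$. If $K$ exceeds a constant $K_*$ that depends only on the data and on $T$, then \eqref{3.crit} gives $u_i\le3K/4$ for all $i$. This contradicts the definition of $K$, so $K\le K_*$.

We may assume that $K_*$ also bounds $1$, $u_i^0$, and $\bar u_i$. Then Step 2 can be applied on successive intervals of length at most $\tau(2K_*)$, and finitely many of them cover $(0,T)$. The theorem is proved.

\section{Proof of Theorem \ref{thm.unique}}\label{sec.unique}

Let $(u,V)$ and $(\tu,\widetilde V)$ be weak solutions bounded by $M$. We may assume that $M\ge1$ and $M\ge\bar u_i$. We set $w_i=u_i-\tu_i$, $W=V-\widetilde V$, and
$$
  |w|=\sum_{i=1}^N|w_i|,\qquad \eta(t)=\int|w|dx,\qquad b(t)=\int|\na\tu|^2dx.
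$$
By Lemma \ref{lem.ent}, $\eta$ is continuous and $\int_0^Tb\,dt\le C$. Let $f_+,f_-\ge0$ be the positive and negative parts of $\sum_iq_iw_i$, and let $Z_\pm$ be the corresponding functions from Lemma \ref{lem.flux} with $k=0$. Then $W=Z_+-Z_-$ and $0\le Z_\pm\le C$. The functional $\mu=\mu_{Z_+}+\mu_{Z_-}$ is positive and satisfies $\mu(1)\le C\eta$.

{\em Step 1: Local $L^1$ estimate.}
We claim that for every cutoff $\chi$ of size $r$,
\begin{equation}\label{4.kato}
  \frac{d}{dt}\int|w|\chi\,dx\le Cr^{-2}\int_{\Omega\cap\supp\chi}|w|dx+C\int|\na\tu|\,|\na W|\chi\,dx+C\mu(\chi).
\end{equation}
Let $T_\eps(s)=\max\{-1,\min\{s/\eps,1\}\}$. By Lemma \ref{lem.ent}, $T_\eps(w_i)\chi$ is an admissible test function in the difference of the equations for $u_i$ and $\tu_i$. As $\eps\to0$, the term containing the time derivative tends to $\frac{d}{dt}\int|w_i|\chi\,dx$. The reaction term is bounded by $C\int|w|\chi\,dx$.

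With $\phi=\varphi_i(u_i)-\varphi_i(\tu_i)$, the diffusion term equals
$$
  -\frac1\eps\int_{\{0<|w_i|<\eps\}}\chi\na\phi\cdot\na w_i\,dx-\int T_\eps(w_i)\na\phi\cdot\na\chi\,dx.
$$
Since $\phi$ and $w_i$ have the same sign, the second term converges to $-\int\na|\phi|\cdot\na\chi\,dx=\int|\phi|\Delta\chi\,dx$, and $|\phi|\le C|w_i|$. For the first term, consider the set $\{0<w_i<\eps\}$. There,
\begin{align*}
  \na\phi\cdot\na w_i &= \varphi_i'(u_i)|\na w_i|^2+\big(\varphi_i'(u_i)-\varphi_i'(\tu_i)\big)\na\tu_i\cdot\na w_i\\
  &\ge-\frac{(\varphi_i'(u_i)-\varphi_i'(\tu_i))^2}{4\varphi_i'(u_i)}|\na\tu_i|^2\ge-C\eps(1+\tu_i^{\alpha_i-2})|\na\tu_i|^2.
\end{align*}
The last expression is read as zero on $\{\tu_i=0\}$, where $\na\tu_i=0$ a.e. We have used that, by \eqref{1.phi}, $|\varphi_i'(u_i)-\varphi_i'(\tu_i)|$ is bounded both by $C\varphi_i'(u_i)$ and by $C(1+\tu_i^{\alpha_i-2})w_i$. The set $\{-\eps<w_i<0\}$ is treated by exchanging $u_i$ and $\tu_i$. By \eqref{2.grad} and dominated convergence, the first term is bounded from above by a function that tends to zero in $L^1(0,T)$.

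In the drift term, we write $u_i\na V-\tu_i\na\widetilde V=w_i\na V+\tu_i\na W$. As $w_iT_\eps'(w_i)\to0$ boundedly,
$$
  \int w_i\na V\cdot\na(T_\eps(w_i)\chi)dx\to\int|w_i|\na V\cdot\na\chi\,dx,
$$
and the limit is controlled by \eqref{2.chi}. Finally,
$$
  \int\tu_i\na W\cdot\na(T_\eps(w_i)\chi)dx=\int\na W\cdot\na\big(\tu_iT_\eps(w_i)\chi\big)dx-\int T_\eps(w_i)\chi\na W\cdot\na\tu_i\,dx.
$$
By Lemma \ref{lem.flux}, the modulus of the first integral on the right-hand side is at most $M\mu(\chi)$. Summation over $i$ proves \eqref{4.kato}.

{\em Step 2: Estimate of the coupling term.}
For $j\ge0$, let $r_j=2^{-j}r_0$ and let $P_j$ be a maximal subset of $\overline\Omega$ whose points have mutual distance at least $r_j/2$. For $y\in P_j$, let $\chi_{j,y}$ be the cutoff of size $r_j$ at $y$ from Lemma \ref{lem.cut}. For fixed $j$, the overlap of the supports is bounded by a constant that does not depend on $j$. Moreover, if $x,x'\in\Omega$ and $|x-x'|<r_j/2$, then $\chi_{j,y}(x)=\chi_{j,y}(x')=1$ for some $y\in P_j$. We fix an integer $n\ge1$ and define
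$$
  \eta_{j,y}=\int|w|\chi_{j,y}\,dx,\qquad Q_n=\sum_{j=0}^{n-1}\sum_{y\in P_j}r_j^{2-d}\,\eta_{j,y}\int|\na\tu|^2\chi_{j,y}\,dx.
$$

In all dimensions $d\ge2$, estimate \eqref{2.green} implies that
$$
  G(x,x')\le C+C\sum_{j=0}^\infty r_j^{2-d}\,1_{\{|x-x'|<r_j/2\}}.
$$
We have $Z_\pm(x)\le C\int G(x,x')|w(x')|dx'$. Since $|w|$ is bounded, the terms with $j\ge n$ contribute at most $C4^{-n}$ to this integral. Therefore,
\begin{equation}\label{4.Z}
  \int|\na\tu|^2Z_\pm\,dx\le CQ_n+Cb\,(\eta+4^{-n}).
\end{equation}
On the other hand, the test function $\log(1+2^nZ_\pm)\in X$ in the equation for $Z_\pm$ gives
\begin{equation}\label{4.log}
  \int\frac{|\na Z_\pm|^2}{Z_\pm+2^{-n}}dx\le\int f_\pm\log(1+2^nZ_\pm)dx\le Cn\eta.
\end{equation}
For $0<\kappa\le1$, Young's inequality reads as
$$
  |\na\tu|\,|\na Z_\pm|\le\kappa|\na\tu|^2(Z_\pm+2^{-n})+\frac{|\na Z_\pm|^2}{4\kappa(Z_\pm+2^{-n})}.
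$$
Combining it with \eqref{4.Z} and \eqref{4.log}, we arrive at
\begin{equation}\label{4.coupling}
  \int|\na\tu|\,|\na W|dx\le C\kappa Q_n+\frac{C}{\kappa}n\eta+Cb\,(\eta+2^{-n}).
\end{equation}
Here and below, the constants do not depend on $n$.

{\em Step 3: The weighted distance.}
We introduce the scaled local entropies and the weight
$$
  m_{j,y}(t)=r_j^{2-d}\sum_{i=1}^N\int h_i(x,\tu_i)\chi_{j,y}\,dx,\qquad \zeta=1+\sum_{j=0}^{n-1}\sum_{y\in P_j}m_{j,y}\chi_{j,y}.
$$
Since $0\le m_{j,y}\le Cr_j^2$, the bounded overlap gives $1\le\zeta\le C$. Hence, the functional
$$
  E_n=\int\zeta|w|dx=\eta+\sum_{j=0}^{n-1}\sum_{y\in P_j}m_{j,y}\eta_{j,y}
$$
satisfies $\eta\le E_n\le C\eta$. The functions $\eta$, $\eta_{j,y}$, and $m_{j,y}$ are nonnegative and continuous. By \eqref{2.ent} and \eqref{4.kato}, their derivatives are bounded from above by integrable functions. Thus, they have bounded variation, and the product rule applies.

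We multiply \eqref{4.kato} for $\chi_{j,y}$ by $m_{j,y}$, sum over $j$ and $y$, and add \eqref{4.kato} for $\chi=1$. Because $m_{j,y}r_j^{-2}\le C$, the first term on the right-hand side of \eqref{4.kato} contributes at most $C\eta$ for each $j$. Consequently,
$$
  \frac{d\eta}{dt}+\sum_{j,y}m_{j,y}\frac{d\eta_{j,y}}{dt}\le Cn\eta+C\int|\na\tu|\,|\na W|\zeta\,dx+C\mu(\zeta),
$$
and $\mu(\zeta)\le C\mu(1)\le C\eta$ by the positivity of $\mu$. The entropy inequality \eqref{2.ent} for $\tu$ yields
$$
  \sum_{j,y}\eta_{j,y}\frac{dm_{j,y}}{dt}\le C\sum_{j,y}\eta_{j,y}-cQ_n\le Cn\eta-cQ_n.
$$
We add both inequalities and insert \eqref{4.coupling}, fixing $\kappa$ so small that the term involving $Q_n$ is absorbed. The result is
$$
  \frac{dE_n}{dt}\le C_0(n+b)E_n+C_0b\,2^{-n}.
$$

{\em Step 4: Conclusion.}
Since $\int_0^Tb\,dt\le C$, Gronwall's lemma shows that
$$
  \eta(t)\le C\big(\eta(s)+2^{-n}\big)e^{C_0n(t-s)}\quad\mbox{for }0\le s\le t\le T\mbox{ and all }n\ge1.
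$$
Let $\tau=(\log2)/(2C_0)$. For $t-s\le\tau$, it follows that
$$
  \eta(t)\le C\big(2^{n/2}\eta(s)+2^{-n/2}\big).
$$
If $\eta(s)=0$, we let $n\to\infty$. Otherwise, we choose $n$ such that $2^{-n}$ is comparable to $\eta(s)$, which is possible because $\eta\le C$. In both cases, $\eta(t)\le C\eta(s)^{1/2}$. Iterating this inequality at most $k=\lceil T/\tau\rceil$ times, we obtain
$$
  \eta(t)\le C\eta(0)^{\vartheta}\quad\mbox{for }0\le t\le T,\quad\mbox{where }\vartheta=2^{-k}.
$$
In particular, $u^0=\tu^0$ implies that $u=\tu$, and then $V=\widetilde V$ by \eqref{1.V}. This completes the proof.

\end{document}
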